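# The quantum max-flow of matrix product states on cycles of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the quantum max-flow of translation-invariant matrix product states on the $2d$-cycle with alternating sources and sinks. For every bond dimension $N\ge512$ and every $d\ge 2$ it is $N^d$ or $N^d-1$, according to an explicit parity rule. The threshold does not depend on $d$, and internal edges of dimension $30\sqrt N$ already suffice. We also find the exact value for odd $d$ and all $N$, and for $N=2$ and all $d$. Finally, we give a new family in which the gap to the quantum min-cut is unbounded on each cycle with even $d$ and grows exponentially with $d$.

## 1. Introduction

A tensor network whose external edges are divided into sources and sinks defines a linear map, and every cut of the network bounds the rank of that map. Gesmundo, Landsberg and Walter [GLW] found infinite families of cycles, with the same tensor at every vertex, for which the best such bound is not attained. Their results on these defects are upper bounds. Here we determine the rank itself, with the dimensions fixed and the length of the cycle arbitrary.

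### 1.1 Matrix product states with periodic boundary conditions

Let $d\ge2$, and let $T=(T^\alpha)$ be a tuple of complex $n\times n$ matrices indexed by an alphabet of $N$ letters. Placing $T$ at each vertex of the cycle $C_{2d}$ gives a tensor in $(\mathbb C^N)^{\otimes 2d}$. Its flattening between the odd and the even vertices is the $N^d\times N^d$ matrix
$$F_T(x,y)=\operatorname{tr}\big(T^{x_1}T^{y_1}T^{x_2}T^{y_2}\cdots T^{x_d}T^{y_d}\big),$$
where $x$ and $y$ are words of length $d$.

### 1.2 Quantum max-flow and quantum min-cut

The *quantum max-flow* is
$$\mathrm{QMF}'(d,N,n)=\max_T\operatorname{rank}F_T .$$
In [GLW] it is written $\mathrm{QMF}'(C_{2d},(\mathit{odd},\mathit{even}),N,n)$.

The *quantum min-cut* $\mathrm{QMC}(d,N,n)$ is the least product of edge dimensions over all cuts separating the odd external edges from the even ones. It is an upper bound for the max-flow. We omit $n$ from both symbols when $n=N$.

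If $n^2\ge N$, then $\mathrm{QMC}(d,N,n)=N^d$. Cutting off the sources gives this value. Conversely, sending $\frac12\log N$ from each source to both neighbouring sinks is a classical flow of value $d\log N$ for the logarithmic capacities.

### 1.3 Quantum max-flow vs. quantum min-cut

Equality of the two quantities was conjectured in [CFW] and disproved in [CFSSM]. Hastings [H] proved that on a fixed graph their ratio tends to $1$ as $N\to\infty$. The following is shown in [GLW].

- $\mathrm{QMF}'(d,N)\le N^d-1$ if $d=2$ and $N\equiv2,3\pmod4$, and also if $d\equiv2$ and $N\equiv3\pmod 4$.
- $\mathrm{QMF}'(d,2)\le\frac34\,2^d$ for all $d\ge2$.
- $\mathrm{QMF}'(d,N)=N^d$ if $N$ is a square.

For networks with independent tensors, Yu [Y] obtained equality after suitable rescalings of all dimensions. Gesmundo, Lysikov and Steffan [GLS] computed the max-flow of the bridge graph in many cases, and asked for a corresponding computation for the states considered here.

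Define
$$\delta(d,N)=\begin{cases}1&\text{if $d$ is even and }N\equiv3\pmod4,\\ 1&\text{if $d=2$ and }N\equiv2\pmod4,\\ 0&\text{otherwise.}\end{cases}$$
The parity argument of [GLW] extends to all lengths.

**Proposition 1.1.** *For all $d,N,n$, we have $\mathrm{QMF}'(d,N,n)\le N^d-\delta(d,N)$.*

Our main result says that, above an absolute threshold, there is no other obstruction.

**Theorem 1.2.** *Let $N\ge512$ and $n\ge\min\{N,30\sqrt N\}$. Then for every $d\ge2$,*
$$\mathrm{QMF}'(d,N,n)=N^d-\delta(d,N).$$

The order $\sqrt N$ is optimal, since $\operatorname{rank}F_T\le n^{2d}$. The independence of $d$ is the main difficulty. For fixed $N$, the tensor $T$ has boundedly many entries, while the minor that must be nonzero has size exponential in $d$.

The next two results need no threshold.

**Theorem 1.3.** *If $d$ is odd and $N\ge3$, then $\mathrm{QMF}'(d,N)=N^d$.*

**Theorem 1.4.** *For all $d\ge2$, we have $\mathrm{QMF}'(d,2)=\frac34\,2^d$. For $N\ge3$,*
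$$\mathrm{QMF}'(d,N)\ge N^d-\frac{N^d}{d}-\big(1+\sqrt{N-1}\big)^d .$$

Thus the bound of [GLW] for $N=2$ is tight, as their numerical data suggested. For every fixed $N\ge3$, on the other hand, $\mathrm{QMF}'/\mathrm{QMC}\to1$ as $d\to\infty$.

The hypothesis on $n$ in Theorem 1.2 cannot be relaxed to the min-cut condition $n^2\ge N$.

**Theorem 1.5.** *Let $n\ge2$, $N=n^2-1$, and let $d$ be even. Then*
$$\mathrm{QMC}(d,N,n)-\mathrm{QMF}'(d,N,n)\ge(n-1)\,N^{d/2-1}.$$

**Remark 1.6.** For $n=N$, these results leave the exact value undetermined only when $d$ is even and $N$ is a non-square with $3\le N<512$. We expect $N^d-\delta(d,N)$ there too, but do not prove it.

The upper bounds are proved in §2. After a preparatory lemma in §3, we prove Theorem 1.2 in §4 and Theorems 1.3 and 1.4 in §5.

### 1.4 Notation and conventions

The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. Indices of words are cyclic, and the shift $S$ is given by $(Sx)_j=x_{j+1}$.

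Matrices indexed by words are regarded as bilinear forms on the span $(\mathbb C^N)^{\otimes d}$ of the words. We write $F|_Y$ for the principal submatrix on a set $Y$ of words.

Let $V_z$ be the $z$-eigenspace of $S$, and put $V'=\bigoplus_{z\ne-1}V_z$. If $Y$ is stable under $S$, then $V_{-1}(Y)$ and $V'(Y)$ denote the corresponding subspaces of the span of $Y$.

## 2. Proof of Proposition 1.1 and Theorem 1.5

### 2.1 Proof of Proposition 1.1

By cyclicity of the trace, $F=F_T$ satisfies
$$F(x,y)=F(y,Sx).\tag{1}$$
Applying (1) twice gives $F(Sx,Sy)=F(x,y)$. So $V_z$ pairs only with $V_{1/z}$, and $F$ is block diagonal with respect to $V_{-1}\oplus V'$. As observed in [GLW], (1) also makes $F$ skew-symmetric on $V_{-1}$. It therefore suffices to show that
$$\dim V_{-1}\equiv\delta(d,N)\pmod2.\tag{2}$$

The non-real eigenvalues of $S$ come in conjugate pairs, so $\det S=(-1)^{\dim V_{-1}}$. Also, $S$ is a product of $d-1$ swaps of tensor factors, each with a $(-1)$-eigenspace of dimension $\binom N2N^{d-2}$. Hence $\dim V_{-1}\equiv(d-1)\binom N2N^{d-2}\pmod 2$, which is (2). ∎

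### 2.2 Proof of Theorem 1.5

We use an index argument of the kind that produces zero modes of reflection-symmetric spin chains [SI].

The maximal rank is attained by a general $T$. For such $T$, the matrices $T^\alpha$ form a basis of a hyperplane $H=\{X:\operatorname{tr}(ZX)=0\}$ with $Z$ diagonalizable. After a conjugation we may take $Z$ diagonal. Then $F_T$ is the form $\operatorname{tr}(X_1Y_1\cdots X_dY_d)$ on $H^{\otimes d}$.

Transposition preserves $H$. It has trace $n$ on the space of all matrices and acts trivially on the quotient by $H$, so it has trace $n-1$ on $H$. Define the involution
$$\rho(X_1\otimes\cdots\otimes X_d)=X_d^{\mathsf T}\otimes\cdots\otimes X_1^{\mathsf T}.$$
Transposing inside the trace gives $F_T(f,g)=F_T(\rho g,\rho f)$. Since $\rho S\rho=S^{-1}$, the map $\rho$ preserves $V_{-1}$, and skew-symmetry gives $F_T(\rho f,\rho g)=-F_T(f,g)$ there.

Both eigenspaces of $\rho$ on $V_{-1}$ are therefore isotropic. So the corank of $F_T$ is at least the difference of their dimensions, which is $|\operatorname{tr}(\rho|_{V_{-1}})|$.

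The operator $\rho S^j$ is conjugate to $\rho$ for even $j$ and to $\rho S$ for odd $j$. The first exchanges $d/2$ pairs of factors. The second exchanges $d/2-1$ pairs and fixes two factors. Each exchanged pair contributes $N$ to the trace, and each fixed factor contributes $n-1$. Hence
$$\operatorname{tr}(\rho|_{V_{-1}})=\frac1d\sum_{j=0}^{d-1}(-1)^j\operatorname{tr}(\rho S^j)=\frac{N^{d/2}-(n-1)^2N^{d/2-1}}2=(n-1)N^{d/2-1}.\qquad∎$$

## 3. The variety of tensor network states

Fix $d$ and $N$, and let $\mathcal T_n$ be the closure of the set of all $F_T$ with $T^\alpha$ of size $n$. Its elements satisfy (1) and have rank at most $\mathrm{QMF}'(d,N,n)$.

We say that a matrix $G$ has *width* $w$ if
$$G(x,y)=\operatorname{tr}\big(P(x_1)Q(y_1)\cdots P(x_d)Q(y_d)\big)$$
for some $K\times D$ matrices $P(\alpha)$ and $D\times K$ matrices $Q(\alpha)$ with $K+D\le w$. Put
$$G^\sharp(x,y)=G(x,y)+G(y,Sx).$$
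The following constructions are standard (cf. [PVWC]).

**Lemma 3.1.**

(a) *$\mathcal T_n$ is a cone, and $\mathcal T_n+\mathcal T_{n'}\subseteq\mathcal T_{n+n'}$.*

(b) *If $G$ has width $w$, then $G^\sharp\in\mathcal T_w$.*

(c) *Let $W(\alpha,\beta)$ be $K\times K$ matrices. Suppose that the matrix with entry $W(\alpha,\beta)_{q,q'}$ in row $(q,\alpha)$ and column $(\beta,q')$ has rank at most $D$. Then $\operatorname{tr}\prod_jW(x_j,y_j)$ has width $K+D$.*

*Proof.* For (a), rescale $T$ and take direct sums. For (b), take
$$T^\alpha=\begin{pmatrix}0&P(\alpha)\\Q(\alpha)&0\end{pmatrix}.$$
For (c), a rank factorization gives $W(\alpha,\beta)=P(\alpha)Q(\beta)$. ∎

## 4. Proof of Theorem 1.2

We encode words by binary strings and construct three forms. The first is nondegenerate on strings of even period, and the second on strings of odd period. The third treats the words whose string is empty.

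### 4.1 Rotating binary strings

Write
$$N=\sum_{i\ge0}c_i4^i,\qquad 9\le c_1\le12,\qquad 0\le c_i\le3\ \text{ for }i\ne1.$$
Divide the alphabet into *types*, with $c_i$ types of size $4^i$. Label the letters of each such type by the binary strings of length $2i$, and let $b(\alpha)$ be the label of $\alpha$. The $r=c_0$ letters with empty label form a set $R=\{0,\dots,r-1\}$.

For a word $x$, let $b(x)$ be the concatenation $b(x_1)\cdots b(x_d)$. It has even length. Let $\sigma$ rotate a string one place to the left. The *period* of a nonempty string $u$ is the least $p\ge1$ with $\sigma^pu=u$.

Fix an odd $\kappa\ge3$, and put
$$K=2^\kappa,\qquad D=\sum_ic_i\,2^{|2i-\kappa|}.$$
Let $\varphi(x)$ be the word with the same sequence of types as $x$ and with string $\sigma^\kappa b(x)$. Then $\varphi$ is a permutation of the words that commutes with $S$. It plays the role that iterated matrix multiplication plays for square $N$ in [GLW].

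**Lemma 4.1.** *The matrix $G_0$ given by $G_0(x,y)=[y=\varphi x]$ for $x\notin R^d$, and by $G_0(x,y)=K[y=x]$ for $x\in R^d$, has width $K+D$.*

*Proof.* For strings $q,q'$ of length $\kappa$, put
$$W(\alpha,\beta)_{q,q'}=[\alpha,\beta\text{ have the same type}]\cdot[\,b(\alpha)q'=q\,b(\beta)\,].$$
Consider a type whose labels have length $\ell$. If $\ell>\kappa$, the equation says that $b(\alpha)=qs$ and $b(\beta)=sq'$ for some string $s$. If $\ell<\kappa$, it says that $q=b(\alpha)s$ and $q'=s\,b(\beta)$. In both cases $s$ has length $|\ell-\kappa|$. So the rank in Lemma 3.1(c) is at most $D$.

The trace $\operatorname{tr}\prod_jW(x_j,y_j)$ vanishes unless the types of $x$ and $y$ agree. If they agree, it counts the cyclic sequences $(q_j)$ with $b(x_j)q_{j+1}=q_j\,b(y_j)$. These correspond bijectively to the solutions $q_1$ of
$$b(x)\,q_1=q_1\,b(y).$$
If $b(x)$ is empty, there are $K$ solutions. Otherwise, iterating the equation shows that $q_1$ must be the initial segment of $b(x)b(x)b(x)\cdots$. This segment is a solution exactly when $b(y)=\sigma^\kappa b(x)$. ∎

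### 4.2 Words with a nonempty string

Given $3\times3$ matrices $M_0,M_1,M_0',M_1'$ and a string $u$ of even length $m$, put
$$a(u)=\operatorname{tr}\big(M_{u_1}M'_{u_2}\cdots M_{u_{m-1}}M'_{u_m}\big).$$
Then $a(\sigma^2u)=a(u)$, and $a(\sigma u)$ is obtained from $a(u)$ by exchanging $M$ with $M'$.

The next proof borrows the use of triple correlations and Galois conjugation from reconstruction problems on cyclic groups [GM, RS].

**Lemma 4.2.** *If $u$ has even period, then $a(u)-a(\sigma u)$ is a nonzero polynomial in the matrix entries.*

*Proof.* Suppose it is zero. For $e\in\{0,1\}$, specialize to
$$M_e=\Delta+e\,\Xi,\qquad M'_e=\Delta+e\,J\Xi,$$
where $\Delta=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$, $\Xi=(\xi_{ij})$ and $J=\operatorname{diag}(-1,1,1)$.

Consider a monomial with exactly one factor from the first row of $\Xi$. Its coefficients in $a(u)$ and $a(\sigma u)$ are opposite, so both vanish. Put
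$$C(s,t)=\sum_{i\in\mathbb Z/m}(-1)^iu_iu_{i+s}u_{i+t}.$$
Up to sign, the coefficients of $\xi_{11}$, of $\xi_{12}\xi_{21}$ and of $\xi_{12}\xi_{23}\xi_{31}$ in $a(u)$ are
$$C(0,0)\lambda_1^{m-1},\qquad\sum_{0<s<m}C(0,s)\,\lambda_2^{s-1}\lambda_1^{m-s-1},\qquad\sum_{0<s<t<m}C(s,t)\,\lambda_2^{s-1}\lambda_3^{t-s-1}\lambda_1^{m-t-1}.$$
Since $C$ is symmetric and $C(s,s)=C(0,s)$, it follows that $C$ vanishes identically.

For an $m$-th root of unity $\zeta$, put $\hat u(\zeta)=\sum_iu_i\zeta^i$. Whenever $\zeta_1\zeta_2\zeta_3=-1$, we obtain
$$\hat u(\zeta_1)\hat u(\zeta_2)\hat u(\zeta_3)=\sum_{s,t}C(s,t)\,\zeta_2^s\zeta_3^t=0.\tag{3}$$

Because $u$ has even period, $\hat u(\zeta)\ne0$ for some $\zeta$ of even order $k$. By Galois conjugation, $\hat u$ is nonzero at every root of order $k$. Also $\hat u(1)>0$.

If $4\mid k$, then $-\zeta^{-1}$ has order $k$, and the triple $(\zeta,-\zeta^{-1},1)$ contradicts (3). If $k\equiv2\pmod4$, then $-\zeta^{-2}$ has order $k$, and the triple $(\zeta,\zeta,-\zeta^{-2})$ contradicts (3). ∎

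Partition the words outside $R^d$ into $\mathcal E$ and $\mathcal O$, according to whether $b(x)$ has even or odd period. By Lemma 4.2, we can fix matrices with positive real entries such that $a(b(x))\ne a(\sigma b(x))$ for all $x\in\mathcal E$. On the empty string, $a$ takes the value $3$.

Let $h(x)$ be the number of ones in $b(x)$, and let $\bar y$ be obtained from $y$ by complementing all labels. Define
$$G_1(x,y)=a(b(x))\,G_0(x,y),\qquad G_2(x,y)=2^{h(x)}G_0(x,\bar y).$$

The matrix $G_1$ has width $3(K+D)$. To see this, tensor $P(\alpha)$ with the alternating product of the matrices $M,M'$ along $b(\alpha)$, and tensor $Q(\alpha)$ with the identity. The matrix $G_2$ has width $K+D$. Therefore
$$F_1:=G_1^\sharp\in\mathcal T_{3(K+D)},\qquad F_2:=G_2^\sharp\in\mathcal T_{K+D}.$$
Both are block diagonal with respect to $\mathcal E\sqcup\mathcal O\sqcup R^d$.

**Lemma 4.3.**

(a) *$F_1|_Y$ is invertible for every $Y\subseteq\mathcal E$ that is stable under $S$ and $\varphi$.*

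(b) *$F_2|_{\mathcal O}$ is invertible.*

(c) *On $R^d$ we have $F_1=3F_2$, and this form is nondegenerate on $V'(R^d)$.*

*Proof.* If $\Pi,\Pi'$ are permutation matrices and $s,s'$ are distinct positive numbers, then $s\Pi+s'\Pi'$ is invertible. Indeed, the eigenvalues of $\Pi^{-1}\Pi'$ have modulus $1$.

(a) On $Y$,
$$F_1(x,y)=a(b(x))\,[y=\varphi x]+a(b(y))\,[y=\varphi^{-1}Sx].$$
Let $c$ be a class of strings modulo even rotations, and let $Y_c=\{x\in Y:b(x)\in c\}$. The shift $S$ preserves $Y_c$, because labels have even length. Since $\kappa$ is odd, both $\varphi$ and $\varphi^{-1}S$ map $Y_c$ bijectively onto $Y_{\sigma c}$. After reordering columns, $F_1|_Y$ is thus block diagonal with blocks $a(c)\Pi+a(\sigma c)\Pi'$. These are invertible.

(b) Put $\psi x=\overline{\varphi x}$. Both $\psi$ and $\psi^{-1}S$ map the words of $\mathcal O$ whose string has length $m$ and $h$ ones bijectively onto those whose string has length $m$ and $m-h$ ones. The blocks are now $2^h\Pi+2^{m-h}\Pi'$. A string of odd period has $h\ne m-h$.

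(c) Here $F_2(x,y)=K([y=x]+[y=Sx])$, and $\mathrm{Id}+S$ is invertible on $V'$. ∎

### 4.3 Words with an empty string

Only $V_{-1}(R^d)$ remains. We will couple it to auxiliary words so that a Schur complement has a kernel of Cauchy type. The following lemma, suggested by Schur's Pfaffian identity, then applies.

**Lemma 4.4.** *Let $v$ be an injective complex function on a finite set, and let $U$ be any space of functions on that set. Put $\omega(w,w')=1-\varepsilon v(w)-\varepsilon^2v(w')$. For all but finitely many $\varepsilon$, the skew form*
$$\Omega(f,g)=\sum_{w,w'}\frac{f(w)g(w')-g(w)f(w')}{\omega(w,w')}$$
*has corank at most $1$ on $U$.*

*Proof.* Put $\mu_i(f)=\sum_wf(w)v(w)^i$. By Vandermonde's determinant, these moments all vanish only for $f=0$. So $U$ has a basis $f_1,f_2,\dots$, with integers $i_1<i_2<\cdots$, such that $\mu_{i_k}(f_k)=1$ and $\mu_i(f_k)=0$ for $i<i_k$.

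Expand $1/\omega=\sum_{i,j}\binom{i+j}i\varepsilon^{i+2j}v(w)^iv(w')^j$. For $k<l$ this gives
$$\Omega(f_k,f_l)=-\binom{i_k+i_l}{i_k}\,\varepsilon^{2i_k+i_l}\,(1+O(\varepsilon)).$$

Let $p=\lfloor\frac12\dim U\rfloor$, and consider the Pfaffian of $\Omega$ on $f_1,\dots,f_{2p}$. The order in $\varepsilon$ of the term of a perfect matching is $\sum_{k\le 2p}i_k$ plus the sum of the smaller exponents of its pairs. This is least exactly when $\{1,\dots,p\}$ is matched with $\{p+1,\dots,2p\}$. The leading coefficient is therefore
$$\pm\det\left(\binom{i_k+i_l}{i_k}\right)_{k\le p<l\le2p}.$$

Up to positive row and column factors, this determinant is $\det((i_k+i_l)!)$. By Andréief's identity,
$$\det\big((i_k+i_l)!\big)=\int_{0<t_1<\dots<t_p}\det\big(t_j^{i_k}\big)\det\big(t_j^{i_l}\big)\,e^{-\sum_j t_j}\,dt.$$
The two generalized Vandermonde determinants in the integrand are positive. Hence the Pfaffian is a nonzero rational function of $\varepsilon$. ∎

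**Lemma 4.5.** *There are a set $X\subseteq\mathcal E$, stable under $S$ and $\varphi$, and a form $F_3\in\mathcal T_{55}$, such that $F_3$ vanishes outside $(X\cup R^d)^2$ and has corank at most $1$ on $V_{-1}(X\cup R^d)$.*

*Proof.* If $d$ is odd or $r\le1$, then $V_{-1}(R^d)=0$, and we take $X=\emptyset$ and $F_3=0$. Assume from now on that $d$ is even and $r\in\{2,3\}$.

*Definition of $F_3$.* Since $c_1\ge9$, we can index $r^2$ of the types with two-bit labels by the pairs $p\in R\times R$. Write their letters as $(p,00)$, $(p,10)$, $(p,01)$ and $(p,11)$. Let $X$ consist of the words in these letters whose string contains exactly one $1$. Such a string has period $2d$, so $X\subseteq\mathcal E$. The set $X$ is stable under $S$ and $\varphi$.

For $w,w'\in R^d$, let $e^+(w,w')$ be the word with types $(w_j,w'_j)$ and string $100\cdots0$. Let $e^-(w,w')$ have the same types and string $010\cdots0$. Each element of $X$ is uniquely of the form $S^je^\pm(w,w')$ with $j\in\mathbb Z/d$.

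Apply Lemma 4.4 to $v(w)=\sum_j3^{j-1}w_j$ and $U=V_{-1}(R^d)$. Fix $\varepsilon$ for which its conclusion holds and $\omega$ has no zero. Writing $e^\pm=e^\pm(w,w')$, define $G_3$ by
$$G_3(S^je^+,S^je^-)=\omega(w,w'),\qquad G_3(S^jw,S^je^+)=1,\qquad G_3(S^jw',S^je^-)=1,$$
with all other entries zero. Put $F_3=G_3^\sharp$.

*The corank.* On $V_{-1}$ we have $F_3(f,g)=G_3(f,g)-G_3(g,f)$. The vectors $\hat e^\pm=\sum_j(-1)^jS^je^\pm$ form a basis of $V_{-1}(X)$. For $f\in V_{-1}(R^d)$, with coefficients $f(w)$, the only nonzero pairings up to skew-symmetry are
$$F_3(\hat e^+,\hat e^-)=d\,\omega(w,w'),\qquad F_3(f,\hat e^+)=d\,f(w),\qquad F_3(f,\hat e^-)=d\,f(w').$$
So $F_3$ is nondegenerate on $V_{-1}(X)$. The orthogonal complement of this space in $V_{-1}(X\cup R^d)$ consists of the vectors
$$\tilde f=f+\sum_{w,w'}\frac{f(w)\,\hat e^-(w,w')-f(w')\,\hat e^+(w,w')}{\omega(w,w')}.$$
We find $F_3(\tilde f,\tilde g)=F_3(\tilde f,g)=-d\,\Omega(f,g)$. Hence the corank is at most $1$.

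*The bond dimension.* For $p=(i,j)$, put
$$L_p=\begin{pmatrix}3&-\varepsilon i-\varepsilon^2j\\0&1\end{pmatrix},\qquad\Gamma=\begin{pmatrix}0&0\\1&1\end{pmatrix}.$$
Then $\operatorname{tr}(\Gamma L_{(w_1,w'_1)}\cdots L_{(w_d,w'_d)})=\omega(w,w')$. Define three local tensors, depending on a parameter $\eta$, by the following nonzero values:
$$\begin{aligned}
W_1((p,00),(p,00))&=L_p,& W_1((p,10),(p,01))&=\eta\,\Gamma L_p,\\
W_2(i,(p,00))&=1,& W_2(i,(p,10))&=\eta,\\
W_3(j,(p,00))&=1,& W_3(j,(p,01))&=\eta.
\end{aligned}$$
Let $G^{(\eta)}(x,y)=\sum_{k=1}^3\operatorname{tr}\prod_lW_k(x_l,y_l)$. Its coefficient of $\eta^1$ is $G_3$.

By Lemma 3.1(c), the three summands have widths $2+(9\cdot2+9\cdot 1)=29$, $1+3=4$ and $1+3=4$. At $\eta=0$, the first summand is $3^d+1$ times the identity on the words in the letters $(p,00)$, so it has width $1+9=10$. Thus $(G^{(\eta)})^\sharp\in\mathcal T_{37}$ and $(G^{(0)})^\sharp\in\mathcal T_{18}$. It follows that
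$$F_3=\lim_{\eta\to0}\eta^{-1}\big(G^{(\eta)}-G^{(0)}\big)^\sharp\in\mathcal T_{55}.\qquad∎$$

### 4.4 Conclusion of the proof

Put $Y=\mathcal E\setminus X$. By Lemma 4.3, the determinants of $F_1+tF_2$ on $\mathcal E$, on $Y$ and on $\mathcal O$ are nonzero polynomials in $t$. Choose $t\ne-3$ at which none vanishes, and put $F=F_1+tF_2$. Then $F$ is nondegenerate on $V'$ and on $V_{-1}(Y\cup\mathcal O)$.

By Lemma 4.5, $F_3$ is nondegenerate on a subspace $U_0\subseteq V_{-1}(X\cup R^d)$ of codimension at most $1$. Consider the determinant of $F+sF_3$ on $V_{-1}(Y\cup\mathcal O)\oplus U_0$. Its coefficient of $s^{\dim U_0}$ is the determinant of $F$ on the first summand times that of $F_3$ on the second. This is nonzero.

For general $s$, the form $F+sF_3$ is therefore nondegenerate on $V'$ and has corank at most $1$ on $V_{-1}$. It is skew on $V_{-1}$, so by (2) its corank is exactly $\delta(d,N)$. By Lemma 3.1, it lies in $\mathcal T_n$ whenever
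$$n\ge n_0:=4(K+D)+55.$$

It remains to choose $\kappa$. For $\kappa=3$,
$$D=\tfrac18N+\tfrac{63}8c_0+\tfrac32c_1\le\tfrac18(N+333).$$
Then $n_0\le\frac12(N+507)\le N$.

For general $\kappa$, the terms of $D$ with $2i>\kappa$ sum to at most $N/K$. The others sum to at most $K\sum_ic_i4^{-i}\le\frac{25}4K$. Hence
$$n_0\le 4N/K+29K+55.$$
Since $\sqrt{4N/29}\ge8$, some $K\in\{8,32,128,\dots\}$ lies within a factor $2$ of $\sqrt{4N/29}$. For this choice,
$$n_0\le\tfrac52\sqrt{116N}+55\le30\sqrt N.$$
Together with Proposition 1.1, this proves Theorem 1.2. ∎

**Remark 4.6.** If $N\equiv0,1\pmod4$, then $F_3$ is not needed, and the ordinary base-$4$ expansion of $N$ can be used. With $\kappa=3$, this gives $\mathrm{QMF}'(d,N)=N^d$ for all $d$ as soon as $N\ge164$.

## 5. Proof of Theorems 1.3 and 1.4

### 5.1 Proof of Theorem 1.3

Suppose first that $N$ is odd. We use the cluster state. Take $\mathbb Z/N$ as the alphabet, let $\zeta$ be a primitive $N$-th root of unity, and put $(T^\alpha)_{s,t}=[s=\alpha]\,\zeta^{\alpha t}$. Then
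$$F_T(x,y)=\zeta^{\sum_jy_j(x_j+x_{j+1})}.$$
If $x+Sx=0$, then $x_j=(-1)^dx_j=-x_j$, so $x=0$. Thus $F_T$ is the Fourier matrix of $(\mathbb Z/N)^d$ with its rows permuted, and it is invertible.

Now let $N=2q$ with $q\ge2$. Write letters as pairs $(s,t)\in\{1,2\}\times\{1,\dots,q\}$. Let $\chi$ be the permutation of words that shifts the first components and leaves the second components in place.

Taking matrix units $P(s,t)=E_{st}$ and $Q(s,t)=E_{ts}$ shows that $G(x,y)=[y=\chi x]$ has width $2+q\le N$. The matrix $G^\sharp$ is the sum of the permutation matrices of $\chi$ and $\chi^{-1}S$. Their quotient $\chi^2S^{-1}$ has order dividing the odd number $d$, so it has no eigenvalue $-1$. Hence $G^\sharp\in\mathcal T_N$ is invertible. ∎

### 5.2 Proof of Theorem 1.4

Use the alphabet $\{0,\dots,N-1\}$ and the $N\times N$ matrices
$$T^0=E_{00},\qquad T^\alpha=E_{0\alpha}+E_{\alpha0}\quad(\alpha\ne0).$$
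Then $F_T(x,y)$ counts the matchings of $C_{2d}$ that cover exactly the nonzero letters and join only equal letters. Equivalently, it counts the ways to obtain $y$ from $x$ by letting each nonzero letter stay or move one place to the left, without collisions.

We diagonalize this operator by the free-fermion method (cf. [SML]). It preserves the number $k$ of nonzero letters, and it is the identity for $k=0$. For $k\ge1$, identify the word having letters $\alpha_1,\dots,\alpha_k$ in positions $p_1<\dots<p_k$ with
$$(e_{p_1}\wedge\dots\wedge e_{p_k})\otimes(\alpha_1,\dots,\alpha_k)\in\Lambda^k\mathbb C^d\otimes(\mathbb C^{N-1})^{\otimes k}.$$
The second factor changes only when a letter moves from position $1$ to position $d$, and it is then shifted cyclically. On the $z$-eigenspace of that shift, the operator acts as $\Lambda^k(\mathrm{Id}+C_z)$, where
$$C_ze_j=e_{j-1}\quad(j\ge2),\qquad C_ze_1=(-1)^{k-1}z\,e_d.$$
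Here collisions vanish in the wedge product, and the sign $(-1)^{k-1}$ cancels the sign from reordering.

The eigenvalues of $C_z$ are the $d$ distinct $d$-th roots of $(-1)^{k-1}z$. So $\mathrm{Id}+C_z$ is singular exactly when $z=(-1)^{d+k-1}$. In that case its $k$-th exterior power has corank $\binom{d-1}{k-1}$. Therefore
$$N^d-\operatorname{rank}F_T=\sum_{k=1}^d\binom{d-1}{k-1}m_k,\tag{4}$$
where $m_k$ is the multiplicity of $(-1)^{d+k-1}$ as an eigenvalue of the shift on $(\mathbb C^{N-1})^{\otimes k}$.

For $N=2$, we have $m_k=[d+k-1\text{ is even}]$, and (4) equals $2^{d-2}$. This matches the upper bound $\mathrm{QMF}'(d,2)\le\frac34\,2^d$ of [GLW].

For $N\ge3$, put $M=N-1$. The character formula for the cyclic group gives
$$m_k\le\frac1k\sum_{j=1}^kM^{\gcd(j,k)}\le\frac{M^k}k+M^{k/2}.$$
Since $\frac1k\binom{d-1}{k-1}=\frac1d\binom dk$, the sum (4) is at most $N^d/d+(1+\sqrt M)^d$. ∎
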